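\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cat}{{}^\frown}

\title[A compact set that is not Haar null]{A non-locally compact Polish group with a compact set that is not Haar null}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Weil complete Polish group $G$ which is not locally compact and has a compact subset $K$ containing a conjugate of every compact subset of $G$. The conjugating element is obtained from a productive sequence whose members are chosen one at a time from neighborhoods fixed in advance. The set $K$ is neither Haar null nor Haar meager. This answers in the negative the question, recorded in \cite{EN}, whether compact sets are Haar null (or Haar meager) in every non-locally compact Polish group.
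\end{abstract}

\maketitle

Throughout, $\N=\{0,1,2,\dots\}$, $\Z$ is the set of integers, and $e$ stands for the identity of a group. A topological group is \emph{Polish} if it is separable and completely metrizable. Groups act on the left. For an integer-valued function $w$ we write $w\ge0$ when $w$ takes no negative value. The sequence obtained by appending a number $h$ to a finite sequence $u$ is written $u\cat h$.

\section{Preliminaries}

A sequence $\{g_n:n\in\N\}$ in a topological group is \emph{left Cauchy} if $g_m^{-1}g_n\to e$ as $m,n\to\infty$. A metrizable group is \emph{Weil complete} if all its left Cauchy sequences converge. A subset is \emph{left precompact} if, for each neighborhood $V$ of $e$, it is covered by finitely many left translates of $V$. In a metrizable group, every sequence in a left precompact set has a left Cauchy subsequence. Hence closed left precompact subsets of Weil complete metrizable groups are compact.

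\begin{definition}[\cite{DSS}]
A sequence $\{b_k:k\in\N\}$ is \emph{productive} if its partial products $b_0b_1\cdots b_l$ converge. We denote their limit by $\prod_{k\ge0}b_k$.
\end{definition}

We use the following principle of Dikranjan, Shakhmatov and Sp\v{e}v\'ak; compare \cite[Lemmas 2.3, 4.1 and 4.2]{DSS}.

\begin{lemma}\label{productive}
Let $\{V_j:j\in\N\}$ be a base of closed symmetric neighborhoods of $e$ in a Weil complete group, with $V_{j+1}^2\subseteq V_j$ for all $j$. If $b_k\in V_k$ for all $k$, then $\{b_k:k\in\N\}$ is productive, and $\prod_{i\ge k}b_i\in V_{k-1}$ for every $k\ge1$.
\end{lemma}

\begin{proof}
Induction on $l-k$ gives $b_k\cdots b_l\in V_{k-1}$ for $1\le k\le l$. So the partial products are left Cauchy and converge. The last assertion holds because $V_{k-1}$ is closed.
\end{proof}

What matters here is that $V_k$ does not depend on $b_0,\dots,b_{k-1}$. In \cite{DSS} this is what permits arbitrary exponents in an infinite product. It will allow us to treat all compact subsets of a group with a single sequence of estimates. Without Weil completeness the lemma fails, even in Polish groups; see \cite[Example 2.7]{DSS}.

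\section{Haar null and Haar meager compact sets}

\begin{definition}
A Borel subset $A$ of a Polish group $G$ is called:
\begin{itemize}
\item[(i)] \emph{Haar null} if some Borel probability measure $\mu$ on $G$ satisfies $\mu(gAh)=0$ for all $g,h\in G$ \cite{Chr,Myc};
\item[(ii)] \emph{Haar meager} if there are a nonempty compact metric space $M$ and a continuous map $\varphi\colon M\to G$ such that $\varphi^{-1}(gAh)$ is meager in $M$ for all $g,h\in G$ \cite{Dar,DRVV}.
\end{itemize}
\end{definition}

Christensen \cite{Chr} introduced Haar null sets in 1972 and showed that compact subsets of non-locally compact abelian Polish groups are Haar null. Dougherty \cite{Dou} extended this to non-locally compact Polish groups with a two-sided invariant metric, and Banakh \cite{Ban} treated the larger class of $o$-bounded sets in such groups. The analogous statement for Haar meager sets is due to Jab{\l}o\'nska \cite{Jab} in the abelian case, and it also extends to groups with an invariant metric; see \cite{EN}. The survey of Elekes and Nagy \cite{EN} leaves the general case open.

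\begin{question}\label{question}
Is every compact subset of a non-locally compact Polish group Haar null? Is it Haar meager?
\end{question}

Our main result is the following theorem. Its proof is completed in Section \ref{example}.

\begin{theorem}\label{main}
There are a Weil complete Polish group $G$ which is not locally compact and a compact set $K\subseteq G$ with the following property: for every compact set $C\subseteq G$ there is $g\in G$ such that $C\subseteq gKg^{-1}$.
\end{theorem}

\begin{corollary}
The set $K$ is neither Haar null nor Haar meager. Thus both parts of Question \ref{question} have a negative answer, even for groups with a complete left-invariant metric.
\end{corollary}

\begin{proof}
A Borel probability measure $\mu$ on $G$ is inner regular with respect to compact sets, so $\sup_{g\in G}\mu(gKg^{-1})=1$. If $M$ is compact and $\varphi\colon M\to G$ is continuous, then $\varphi^{-1}(gKg^{-1})=M$ for some $g\in G$.
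\end{proof}

In an abelian Polish group, a Borel set that is not Haar null generates an open subgroup \cite{Chr}. In $G$ this fails even after conjugates are added.

\begin{corollary}
Any countably many conjugates of the non-Haar null set $K$ generate a meager subgroup of $G$.
\end{corollary}

\begin{proof}
This subgroup is $\sigma$-compact, and compact subsets of $G$ are nowhere dense.
\end{proof}

\begin{remark}
A locally compact group containing a set $K$ as in Theorem \ref{main} is compact. Indeed, its modular function is bounded by its maximum on $K$, hence trivial. So no compact set has larger Haar measure than $K$, and the Haar measure is finite.
\end{remark}

\section{Shrinking systems}

In this section we reduce Theorem \ref{main} to an algebraic statement.

\begin{definition}\label{system}
Let $\Gamma$ be a subgroup of a countable group $\Phi$, and let $a_k\in\Phi$ for $k\in\N$. A sequence $\{L_j:j\in\N\}$ of subsets of $\Phi$ is a \emph{shrinking system} if the following conditions hold for all $j,k\in\N$, all $s\in\Gamma$ and all finite sets $F\subseteq\Gamma$:
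\begin{itemize}
\item[(S1)] $e\in L_j=L_j^{-1}$ and $L_{j+1}^2\subseteq L_j$;
\item[(S2)] $sL_is^{-1}\subseteq L_j$ for some $i\in\N$;
\item[(S3)] $sL_{j+2}s^{-1}\subseteq EL_j$ for some finite $E\subseteq\Phi$;
\item[(S4)] $a_kL_{k+2}a_k^{-1}\subseteq EL_{k+6}$ for some finite $E\subseteq\Phi$;
\item[(S5)] some $t\in\Gamma\cap L_k$ satisfies $tL_{k+7}t^{-1}\subseteq L_{k+6}$ and $tft^{-1}\in a_kfa_k^{-1}L_{k+6}$ for all $f\in F$;
\item[(S6)] $a_0L_1a_0^{-1}\subseteq L_6$, and $a_0^mFa_0^{-m}\subseteq L_6$ for some $m\ge1$;
\item[(S7)] if $k\ge1$, then there is an infinite set $I\subseteq\Gamma\cap L_k$ such that $g^{-1}g'\notin L_{k+1}$ for distinct $g,g'\in I$.
\end{itemize}
\end{definition}

One should think of $a_k$ as a conjugating element outside $\Gamma$ that shrinks a whole neighborhood. By (S5), it can be imitated on each finite set by a small element of $\Gamma$.

Fix a shrinking system for the rest of this section. By (S1) and (S2), the sets $U_j=\Gamma\cap L_j$ form a base at $e$ of a group topology on $\Gamma$. Let $G$ be the Raikov (two-sided) completion of the associated Hausdorff group. Then $G$ is Polish. We use the same symbols for elements of $\Gamma$ and for their images in $G$. The closures $V_j$ of the sets $U_j$ in $G$ form a base of closed symmetric neighborhoods of $e$, and $V_{j+1}^2\subseteq V_j$.

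For a finite set $E\subseteq\Phi$, let $[E,j]$ be the closure of $\Gamma\cap EL_j$ in $G$. Picking a point in each nonempty set $\Gamma\cap gL_{j+1}$ with $g\in E$, we see that
\begin{equation}\label{cover}
[E,j+1]\subseteq DV_j\quad\text{for some finite }D\subseteq\Gamma.
\end{equation}

\begin{lemma}\label{sides}
For every finite $D\subseteq\Gamma$ and every $j\in\N$ there is a finite $D'\subseteq\Gamma$ with $V_{j+3}D\subseteq D'V_j$.
\end{lemma}

\begin{proof}
Let $s\in D$. By (S3), $s^{-1}V_{j+3}s\subseteq[E,j+1]$ for some finite $E$. Apply \eqref{cover} and multiply by $s$ on the left.
\end{proof}

\begin{lemma}\label{weil}
The group $G$ is Weil complete and is not locally compact.
\end{lemma}

\begin{proof}
Let $\{g_n:n\in\N\}$ be left Cauchy. For each $j$ there is $s\in\Gamma$ such that $g_n\in sV_{j+3}$, that is, $g_n^{-1}\in V_{j+3}s^{-1}$, for all large $n$. By Lemma \ref{sides}, the set $\{g_n^{-1}:n\in\N\}$ is left precompact. So some subsequence of $\{g_n:n\in\N\}$ is Cauchy on both sides and therefore converges. A left Cauchy sequence with a convergent subsequence converges.

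An element of $\Gamma$ whose image lies in $V_{k+2}$ belongs to $U_{k+2}^2\subseteq U_{k+1}$. By (S7), for each $k\ge1$ the set $V_k$ therefore contains infinitely many elements whose pairwise quotients $g^{-1}g'$ lie outside $V_{k+2}$. Thus no $V_k$ is compact.
\end{proof}

\begin{lemma}\label{step}
Let $E,E'\subseteq\Phi$ be finite sets with $a_kEL_{k+2}a_k^{-1}\subseteq E'L_{k+6}$. For every compact set $C\subseteq[E,k+2]$ there is $b\in V_k$ such that $b^{-1}Cb\subseteq[E',k+3]$.
\end{lemma}

\begin{proof}
By compactness, $C\subseteq FV_{k+7}$ for some finite $F\subseteq\Gamma\cap EL_{k+2}$. For $t$ as in (S5) we have
\[
tFU_{k+7}t^{-1}\subseteq\Gamma\cap a_kFa_k^{-1}L_{k+6}^2\subseteq\Gamma\cap E'L_{k+6}^3\subseteq\Gamma\cap E'L_{k+3}.
\]
Take closures and put $b=t^{-1}$.
\end{proof}

\begin{theorem}\label{reduction}
The group $G$ has a compact subset that contains a conjugate of every compact subset of $G$.
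\end{theorem}

\begin{proof}
Let $E_0=\{e\}$. Using (S4), choose recursively finite sets $E_k\subseteq\Phi$ such that $a_kE_kL_{k+2}a_k^{-1}\subseteq E_{k+1}L_{k+6}$. Define
\[
K=\bigcap_{k\ge1}\overline{V_{k-1}[E_k,k+2]V_{k-1}}.
\]
For $k\ge5$, formula \eqref{cover} and Lemma \ref{sides} provide finite sets $D,D'\subseteq\Gamma$ with
\[
V_{k-1}[E_k,k+2]V_{k-1}\subseteq V_{k-1}DV_{k+1}V_{k-1}\subseteq D'V_{k-4}V_{k-2}\subseteq D'V_{k-5}.
\]
So the closed set $K$ is left precompact. It is compact by Lemma \ref{weil}.

Let $C\subseteq G$ be compact. Choose a finite $F\subseteq\Gamma$ with $C\subseteq FV_2=[F,2]$, and take $m$ as in (S6). By the first part of (S6), Lemma \ref{step} applies with $k=0$, any finite $E$, and $E'=a_0Ea_0^{-1}$. Applying it $m$ times, we obtain a conjugate $C_0$ of $C$ such that
\[
C_0\subseteq[a_0^mFa_0^{-m},3]\subseteq V_2=[E_0,2].
\]
Now use Lemma \ref{step} to choose successively $b_k\in V_k$ such that $C_{k+1}=b_k^{-1}C_kb_k\subseteq[E_{k+1},k+3]$. By Lemma \ref{productive}, the products $g_k=\prod_{i\ge k}b_i$ exist, and $g_k\in V_{k-1}$ for $k\ge1$. For every $k\ge1$ we get
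\[
g_0^{-1}C_0g_0=g_k^{-1}C_kg_k\subseteq V_{k-1}[E_k,k+2]V_{k-1}.
\]
Hence $g_0^{-1}C_0g_0\subseteq K$.
\end{proof}

\section{Terms over a free group}

It remains to construct a shrinking system. As is usual when a group topology is built from prescribed convergence conditions (see, for instance, \cite{PZ}), we generate the sets $L_j$ by closure rules. The difficulty is to obtain the finiteness conditions (S3) and (S4) without losing (S7).

Let $\Phi$ be the free group on the letters $a_n$ ($n\ge0$) and $t_n$ ($n\ge1$). Put
\[
\Phi_n=\langle a_0,\dots,a_n,t_1,\dots,t_n\rangle,\qquad
\Gamma_n=\langle t_1,\dots,t_n\rangle,\qquad
\Gamma=\bigcup_{n\in\N}\Gamma_n.
\]
Fix natural numbers $k_n<n$ ($n\ge1$) such that every natural number occurs infinitely often among them. Fix also an increasing sequence of finite sets $F_n\subseteq\Gamma_{n-1}$ ($n\ge1$) with union $\Gamma$. The letter $t_n$ is meant to imitate $a_{k_n}$ on $F_n$. The next definition involves positive integers $m_n$, which will be chosen in Section \ref{admissible}. Everything before that section holds for any choice of them.

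\begin{definition}
The \emph{axioms of stage $n$} are the following elements and their inverses, each with the indicated \emph{level}:
\begin{itemize}
\item[(A1)] $a_n$, of level $n$;
\item[(A2)] $t_n$, of level $k_n$;
\item[(A3)] $(a_{k_n}fa_{k_n}^{-1})^{-1}(t_nft_n^{-1})$ for $f\in F_n$, of level $k_n+6$;
\item[(A4)] $a_0^{m_n}fa_0^{-m_n}$ for $f\in F_n$, of level $6$.
\end{itemize}
The \emph{rules of stage $n$} are the following triples:
\begin{itemize}
\item[(R1)] $(a_n,n+1,n+6)$ and $(a_n,n+7,n+6)$;
\item[(R2)] $(s,j+1,j)$ for $s\in F_n$ and $0\le j\le n$;
\item[(R3)] $(t_n,k_n+7,k_n+6)$.
\end{itemize}
At stage $0$ only (A1) and (R1) are present. The rules (R1) and (R2) are called \emph{guarded}.
\end{definition}

\begin{definition}
\emph{Terms} are finite formal expressions, each with a level in $\N$ and a \emph{value} in $\Phi$. They are generated as follows.
\begin{itemize}
\item[(i)] At each level there is an \emph{empty term}, with value $e$.
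\item[(ii)] Each axiom is a term of its level, with itself as value.
\item[(iii)] If $\sigma$ and $\sigma'$ are terms of level $j+1$, then their \emph{product} $\sigma\sigma'$ is a term of level $j$. Its value is the product of the values.
\item[(iv)] A rule $(s,i,j)$ applied to a term of level $i$ with value $g$ gives a term of level $j$ with value $sgs^{-1}$.
\end{itemize}
A term records the kind and the stage of every axiom and rule used in it. It is an \emph{$n$-term} if all these stages are at most $n$.
\end{definition}

Reversing all products and inverting all axioms in a term $\tau$ gives a term $\tau^{-1}$ of the same level and with the inverse value. An $n$-term of level greater than $n+6$ is built from empty terms by products alone. Therefore
\begin{equation}\label{deep}
\text{every $n$-term of level greater than $n+6$ has value $e$.}
\end{equation}

\begin{definition}
Let $n\ge1$ and $k=k_n$. The \emph{reduct} of an $n$-term $\tau$ is the $(n-1)$-term $\bar\tau$ of the same level defined recursively as follows.
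\begin{itemize}
\item[(i)] Reduction fixes empty terms and axioms of stage less than $n$. It commutes with products and with rules of stage less than $n$.
\item[(ii)] The axiom $t_n^{\pm1}$ reduces to $a_k^{\pm1}$. All other axioms of stage $n$ reduce to empty terms.
\item[(iii)] The rule $(t_n,k+7,k+6)$ applied to $\sigma$ reduces to the rule $(a_k,k+7,k+6)$ applied to $\bar\sigma$.
\item[(iv)] A guarded rule of stage $n$ applied to any term reduces to an empty term.
\end{itemize}
For an arbitrary term $\tau$ and $n\in\N$, let $\tau^{(n)}$ be the $n$-term obtained by regarding $\tau$ as an $n'$-term for some $n'\ge n$ and reducing $n'-n$ times.
\end{definition}

By (i), $\tau^{(n)}$ does not depend on $n'$. The operation $\tau\mapsto\tau^{(n)}$ commutes with products and inverses. It is defined on terms, not on their values.

\section{Actions in which terms have finitely many effects}

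Fix $n\ge1$. Let $T_n$ be the set of all sequences of natural numbers of length at most $n+6$; we call them \emph{nodes}. Write $v<u$ if $v$ properly extends $u$, or if $v$ has the smaller entry at the first place where the two differ. This is the Kleene--Brouwer order. It is a well-order because the lengths are bounded \cite[Section 2.G]{Kec}. The empty sequence $\emptyset$ is the greatest node.

Let $W_n=\Z^{T_n}$. For $w\in W_n$ define nodes $p_0(w)>p_1(w)>\dots>p_{n+6}(w)$ by
\[
p_0(w)=\emptyset,\qquad p_{j+1}(w)=p_j(w)\cat\max\{w(p_j(w)),0\}.
\]

\begin{definition}
A pair $(w,j)\in W_n\times\N$ is \emph{live} if $j\le n+6$ and $w(u)\ge0$ for all nodes $u>p_j(w)$. Otherwise it is \emph{dead}.
\end{definition}

If $(w,j+1)$ is live, then so is $(w,j)$. We shall repeatedly use the following observation: changing $w$ only at nodes $\le p_j(w)$ affects neither $p_i(w)$ nor the liveness of $(w,i)$ for $i\le j$.

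Let $\Phi_n$ act on $W_n$ as follows. The letters $t_i$ act trivially. The letter $a_k$ adds $1$ to the value of $w$ at $p_k(w)$ if $(w,k)$ is live, and fixes $w$ otherwise. By the observation, this is a permutation of $W_n$. The action is a truncated form of an iterated wreath product of copies of $\Z$, in the spirit of Hall's wreath powers \cite{Hall}.

\begin{lemma}\label{descent}
Let $k\le n$, $i>k$ and $w'=a_k^{-1}w$. If $(w',i)$ is live, then $(w,k+6)$ is live and $p_i(w')<p_{k+6}(w)$.
\end{lemma}

\begin{proof}
Since $(w',k)$ is live, $w$ arises from $w'$ by adding $1$ at $u=p_k(w')$. As $u>p_i(w')$, we have $h=w'(u)\ge0$. The node $p_i(w')$ extends $u\cat h$, while $p_{k+6}(w)$ extends $u\cat(h+1)$. This gives the inequality. At every node $v>p_{k+6}(w)$ we then have $w(v)\ge w'(v)\ge0$.
\end{proof}

We now define actions of $\Phi_n$ on sets $X_n$. Let $X_0$ be a single point. For $n\ge1$ put $X_n=X_{n-1}\times W_n$, and let $\rho\colon\Phi_n\to\Phi_{n-1}$ be the retraction with $\rho(a_n)=e$ and $\rho(t_n)=a_{k_n}$. Define
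\[
a_k(y,w)=\begin{cases}(\rho(a_k)y,\,a_kw)&\text{if $(w,k)$ is live},\\ (y,w)&\text{otherwise},\end{cases}
\qquad
t_i(y,w)=\begin{cases}(\rho(t_i)y,\,w)&\text{if }w\ge0,\\ (y,w)&\text{otherwise}.\end{cases}
\]
These maps are permutations, and the projection $X_n\to W_n$ is equivariant. An $n$-term acts on $X_n$ and on $W_n$ through its value.

For $z=(y,w)\in X_n$, the pair $(z,j)$ is called live or dead according as $(w,j)$ is. All pairs in $X_0\times\N$ are declared dead.

\begin{definition}
A pair $(z,j)\in X_n\times\N$ \emph{calls} the following pairs:
\begin{itemize}
\item[(i)] $(\sigma z,j+1)$, for every $n$-term $\sigma$ of level $j+1$; in particular, $(z,j+1)$;
\item[(ii)] $(s^{-1}z,i)$, for every rule $(s,i,j)$ of stage at most $n$.
\end{itemize}
A \emph{chain} is a sequence of pairs each of which calls the next. The \emph{descendants} of $(z,j)$ are the members of chains beginning with $(z,j)$, including $(z,j)$ itself.
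\end{definition}

\begin{lemma}\label{dead}
Let $n\in\N$, and let $(z,j)\in X_n\times\N$ be dead.
\begin{itemize}
\item[(i)] If $j\le n+6$, then $\Gamma_n$ fixes $z$.
\item[(ii)] If $j=k+6$ with $0\le k\le n$, then $a_k^lfa_k^{-l}$ fixes $z$ for all $f\in\Gamma_n$ and $l\ge1$.
\item[(iii)] Every $n$-term of level $j$ fixes $z$.
\item[(iv)] Every pair called by $(z,j)$ is dead.
\end{itemize}
\end{lemma}

\begin{proof}
This is trivial for $n=0$, so let $n\ge1$ and $z=(y,w)$. If $j\le n+6$, then $w$ has a negative value, which gives (i).

The pair $(z,j+1)$ is dead. So is $(s^{-1}z,i)$ for every rule $(s,i,j)$. For (R1) this is Lemma \ref{descent}. For (R2) and (R3) it holds because $s$ fixes $w$ and $i=j+1$.

In the situation of (ii), Lemma \ref{descent} shows by induction on $l$ that $(a_k^{-l}z,k+6)$ is dead. By (i), $f$ fixes $a_k^{-l}z$, as required.

An axiom of level $j$ fixes $z$: for (A1) by the definition of the action, and for (A2)--(A4) by (i) and (ii). Now (iii) follows, for all dead pairs at once, by induction on terms and the second paragraph. That paragraph and (iii) give (iv).
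\end{proof}

\begin{lemma}\label{local}
Let $n\ge1$. An $n$-term of level $j\le n+6$ changes any $w\in W_n$ only at nodes $\le p_j(w)$.
\end{lemma}

\begin{proof}
We use induction on terms. The claim is clear for empty terms and for (A1). The other axioms act trivially on $W_n$.

A product, or a term produced by (R2) or (R3), acts on $W_n$ as a composition of at most two subterms of level $j+1$. If $j=n+6$, these act trivially by \eqref{deep}. Otherwise they change $w$ only at nodes $\le p_{j+1}(w)$.

Finally, suppose that the term comes from $\sigma$ by a rule $(a_k,i,k+6)$, and put $w'=a_k^{-1}w$. If $(w',i)$ is dead, then $\sigma$ fixes $w'$ by Lemma \ref{dead}(iii), so the term fixes $w$. Otherwise $\sigma$ changes $w'$ only at nodes $\le p_i(w')$, and $p_i(w')<p_{k+6}(w)$ by Lemma \ref{descent}. After this, $a_k$ restores the value of $w$ at $p_k(w')$.
\end{proof}

\begin{lemma}\label{finite}
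Let $n\in\N$ and $(z,j)\in X_n\times\N$. The set
\[
R_j(z)=\{\tau z:\tau\text{ is an $n$-term of level }j\}
\]
is finite. Moreover, there are only finitely many chains of live pairs beginning with $(z,j)$, and each of them is finite.
\end{lemma}

\begin{proof}
We may assume $n\ge1$. Define the \emph{rank} of a live pair $((y,w),j)$ to be the node $p_j(w)$. A call from one live pair to another strictly decreases the rank. For calls of type (i) this follows from Lemma \ref{local}, for (R1) from Lemma \ref{descent}, and for (R2) and (R3) from $p_{j+1}(w)<p_j(w)$.

For dead pairs, $R_j(z)=\{z\}$. For live pairs we argue by induction on the rank. The set $R_j(z)$ is the union of $\{z\}$, the images of $z$ under finitely many axioms, the sets $R_{j+1}(z')$ for $z'\in R_{j+1}(z)$, and the sets $sR_i(s^{-1}z)$ for finitely many rules $(s,i,j)$. All pairs occurring here are called by $(z,j)$, so $R_j(z)$ is finite.

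It follows that each pair calls finitely many pairs. There is no infinite chain of live pairs, so K\"onig's lemma gives the second assertion.
\end{proof}

\begin{definition}
Let $n\ge1$ and $r\in\N$.
\begin{itemize}
\item[(i)] An element $w\in W_n$ is \emph{$r$-safe} if $\tau_1(\tau_2(\cdots(\tau_rw)\cdots))\ge0$ for all $n$-terms $\tau_1,\dots,\tau_r$ of arbitrary levels.
\item[(ii)] A live pair $((y,w),j)\in X_n\times\N$ is \emph{secure} if $\tau w\ge0$ for every $n$-term $\tau$ of level $j$.
\end{itemize}
\end{definition}

Because of the empty terms, either property implies $w\ge0$. If $w$ is $(r+1)$-safe, then $w$ and its images under $n$-terms are $r$-safe.

\begin{lemma}\label{safe}
For all $n\ge1$ and $r\in\N$, the set $W_n$ contains an $r$-safe element.
\end{lemma}

\begin{proof}
For $g\in\Phi_n$ and a node $u$, both the restriction of $gw$ to the nodes above $u$ and the increment $(gw)(u)-w(u)$ depend only on the restriction of $w$ to the nodes above $u$. This holds for the letters and their inverses by the definition of the action, and it is preserved under composition.

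Let $w\ge0$. Call $u$ \emph{bad} for $w$ if $(gw)(u)<0$ for some product $g$ of $r$ values of $n$-terms. By Lemma \ref{finite} and \eqref{deep}, there are only finitely many such functions $gw$. Each differs from $w$ at finitely many nodes. So there are finitely many bad nodes.

If there are any, let $u$ be the greatest. The finitely many possible increments at $u$ do not depend on $w(u)$, so we can increase $w(u)$ until $u$ is no longer bad. No node above $u$ becomes bad in doing so. Start with $w=0$ and repeat this operation. The greatest bad node decreases each time, so the process stops, and it stops at an $r$-safe element.
\end{proof}

\begin{lemma}\label{secure}
Every live descendant of a secure pair is secure.
\end{lemma}

\begin{proof}
By Lemma \ref{dead}(iv), it suffices to consider a live pair $((y',w'),i)$ called by a secure pair $((y,w),j)$. Let $\sigma$ be an $n$-term of level $i$. If the call is of type (i), or comes from (R2) or (R3), then $\sigma w'$ is the image of $w$ under a term of level $j$. Hence $\sigma w'\ge0$.

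If the call comes from a rule $(a_k,i,j)$, then $a_k\sigma w'$ is the image of $w$ under a term of level $j$, so $a_k\sigma w'\ge0$. By Lemma \ref{local}, $\sigma w'$ differs from $a_k\sigma w'$ only at $u=p_k(w')$, and $(\sigma w')(u)=w'(u)$. This value is non-negative because $(w',i)$ is live and $u>p_i(w')$.
\end{proof}

\section{Admissible terms}\label{admissible}

We now choose by recursion the integers $m_n$, points $x_n\in X_n$ and finite sets $B_n\subseteq X_n$. Let $x_0$ be the only point of $X_0$, and let $B_0=\emptyset$.

Let $n\ge1$. Put $m_1=1$. For $n\ge2$ put $m_n=w_{n-1}(\emptyset)+1$, where $w_{n-1}\ge0$ is the last coordinate of $x_{n-1}$. Let $M_n=\max\{m_1,\dots,m_n\}$. For a live pair $(y,j)\in X_{n-1}\times\N$, let $h(y,j)$ be the greatest length of a chain of live pairs beginning with it. This is finite by Lemma \ref{finite}. For dead pairs put $h(y,j)=0$. By Lemma \ref{safe} we can choose an $(h(x_{n-1},0)+M_n)$-safe element $w_n\in W_n$. Define $x_n=(x_{n-1},w_n)$ and
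\[
B_n=\{s^{-1}z:(z,j)\text{ is a live descendant of }(x_n,0)\text{ and }(s,i,j)\text{ is a rule of stage }n\}.
\]
This set is finite by Lemma \ref{finite}.

\begin{lemma}\label{root}
Let $n\ge1$. If $(y,j)$ is a descendant of $(x_{n-1},0)$, then $a_0^{m_n}fa_0^{-m_n}$ fixes $y$ for all $f\in\Gamma_{n-1}$.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial. For $n\ge2$, calls never increase the value of the last coordinate at the node $\emptyset$, by Lemma \ref{local} and the form of the rules. So this value is less than $m_n$ for $y$, and it is negative for $a_0^{-m_n}y$. Hence $f$ fixes $a_0^{-m_n}y$.
\end{proof}

\begin{definition}
A term is \emph{admissible} if, whenever a guarded rule of some stage $n$ is applied in it to a subterm $\sigma$, the term $\sigma^{(n)}$ fixes every point of $B_n$.
\end{definition}

Subterms, inverses and products of admissible terms are admissible. So are reducts. Indeed, the only new applications of guarded rules in a reduct are applications of $(a_k,k+7,k+6)$, and for these the requirement holds by \eqref{deep}.

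The projection $X_n\to X_{n-1}$ need not be equivariant. The next proposition shows that at the point $x_n$ it nevertheless turns admissible terms into their reducts.

\begin{proposition}\label{simulation}
If $n\ge1$ and $\tau$ is an admissible $n$-term, then $\tau x_n=(\bar\tau x_{n-1},\tau w_n)$.
\end{proposition}

\begin{proof}
Call a triple $(y,w,j)\in X_{n-1}\times W_n\times\N$ \emph{relevant} if:
\begin{itemize}
\item[(a)] $((y,w),j)$ is a descendant of $(x_n,0)$;
\item[(b)] $(y,j)$ is a descendant of $(x_{n-1},0)$;
\item[(c)] either $(y,j)$ is dead, or $w$ is $(h(y,j)+M_n)$-safe.
\end{itemize}
Relevance is inherited in the following sense. Suppose that $(y,w,j)$ is relevant, that $((y,w),j)$ calls $((y',w'),j')$, and that $(y,j)$ calls $(y',j')$. Then $(y',w',j')$ is relevant. Only (c) needs checking. If $(y',j')$ is live, then $(y,j)$ is live by Lemma \ref{dead}(iv), and $h(y',j')<h(y,j)$. Also, $w'$ is the image of $w$ under a single $n$-term, namely a term of level $j+1$, an axiom $a_k^{-1}$ or an empty term. This gives (c).

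In particular, $(x_{n-1},w_n,j)$ is relevant for every $j$. It therefore suffices to prove, by induction on the admissible $n$-term $\tau$, that
\begin{equation}\label{goal}
\tau(y,w)=(\bar\tau y,\tau w)\quad\text{whenever $\tau$ has level $j$ and $(y,w,j)$ is relevant.}
\end{equation}
Put $z=(y,w)$. Only the first coordinates are in question.

Suppose that $(z,j)$ is dead. Then $(y,j)$ is dead, since otherwise $j\le n+5$ and $w\ge0$ by (c). So \eqref{goal} follows from Lemma \ref{dead}(iii). From now on assume that $(z,j)$ is live. The pair $(x_n,0)$ is secure because $w_n$ is $1$-safe. Thus $(z,j)$ is secure by Lemma \ref{secure}, and in particular $w\ge0$. There are six cases.

{\sl Case 1.} {\it $\tau$ is empty or an axiom of kind {\rm(A1)} or {\rm(A2)}.} Since $w\ge0$, the value $g$ of $\tau$ sends $z$ to $(\rho(g)y,gw)$, and $\rho(g)$ is the value of $\bar\tau$.

For the next two cases we record a fact. Let $k<n$, $1\le l\le M_n$ and $f\in\Gamma_{n-1}$. The element $a_k^lfa_k^{-l}$ preserves $X_{n-1}\times\{w\}$. It acts there as it does on $X_{n-1}$ if $a_k^{-l}w\ge0$, and trivially otherwise. By (c), the first alternative holds when $(y,j)$ is live.

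{\sl Case 2.} {\it $\tau$ is an axiom of kind {\rm(A3)} and stage $q\le n$.} Its value is $(g_1^{-1}g_2)^{\pm1}$, where $g_1=a_kfa_k^{-1}$, $g_2=t_qft_q^{-1}$, $k=k_q<n$ and $j=k+6$. The element $g_2$ acts on $X_{n-1}\times\{w\}$ as $\rho(g_2)$. Note that $\rho(g_2)=g_2\in\Gamma_{n-1}$ if $q<n$, and $\rho(g_2)=g_1$ if $q=n$. In both cases $\bar\tau$ has the value $(g_1^{-1}\rho(g_2))^{\pm1}$. This proves \eqref{goal} when $(y,j)$ is live. When $(y,j)$ is dead, both $g_1$ and $\rho(g_2)$ fix $y$ by Lemma \ref{dead}(i) and (ii). Then $\tau z=z$ and $\bar\tau y=y$ under either alternative.

{\sl Case 3.} {\it $\tau$ is an axiom of kind {\rm(A4)} and stage $q\le n$.} If $q<n$ and $(y,j)$ is live, then the first alternative holds and $\bar\tau=\tau$, so we are done. Otherwise the value of $\tau$ fixes $y$, by Lemma \ref{dead}(ii) if $(y,j)$ is dead and by Lemma \ref{root} if $q=n$. As $\bar\tau$ is either $\tau$ or empty, we get $\tau z=z$ and $\bar\tau y=y$.

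{\sl Case 4.} {\it $\tau$ is a product $\sigma\sigma'$.} The triple $(y,w,j+1)$ is relevant, so $\sigma'z=(\bar\sigma'y,\sigma'w)$ by induction. Hence $(\bar\sigma'y,\sigma'w,j+1)$ is relevant too. The inductive hypothesis for $\sigma$ gives \eqref{goal}.

{\sl Case 5.} {\it $\tau$ comes from $\sigma$ by a guarded rule $(s,i,j)$ of stage $n$.} By (a), $s^{-1}z\in B_n$. By admissibility, $\sigma=\sigma^{(n)}$ fixes this point. So $\tau z=z$, while $\bar\tau$ is empty.

{\sl Case 6.} {\it $\tau$ comes from $\sigma$ by any other rule $(s,i,j)$.} Then $\bar\tau$ comes from $\bar\sigma$ by a rule $(\rho(s),i,j)$ of stage less than $n$. Since $w\ge0$ and $s$ is either a letter $a_k$ or an element of $\Gamma_n$, we have $s^{-1}z=(y',w')$ with $y'=\rho(s)^{-1}y$ and $w'=s^{-1}w$. The triple $(y',w',i)$ is relevant, so
\[
\sigma(y',w')=(\bar\sigma y',\sigma w')
\]
by induction. If $((y',w'),i)$ is dead, then $\sigma$ fixes $(y',w')$. Hence $\bar\sigma y'=y'$, and so $\tau z=z$ and $\bar\tau y=y$. If this pair is live, then $\sigma w'\ge0$ by Lemma \ref{secure}. Therefore $s$ sends $(\bar\sigma y',\sigma w')$ to a point with first coordinate $\rho(s)\bar\sigma y'=\bar\tau y$.
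\end{proof}

\begin{corollary}\label{welldefined}
If admissible terms $\sigma$ and $\tau$ have the same value, then $\sigma^{(n)}x_n=\tau^{(n)}x_n$ for all $n\in\N$.
\end{corollary}

\begin{proof}
Choose $n'\ge n$ such that both are $n'$-terms. Then $\sigma x_{n'}=\tau x_{n'}$. By repeated use of Proposition \ref{simulation}, the projections of these two points to $X_n$ are $\sigma^{(n)}x_n$ and $\tau^{(n)}x_n$.
\end{proof}

\section{The example}\label{example}

For $j\in\N$, let $L_j$ be the set of values of all admissible terms of level $j$.

\begin{proposition}\label{exists}
The sequence $\{L_j:j\in\N\}$ is a shrinking system.
\end{proposition}

\begin{proof}
(S1) Empty terms are admissible, and admissible terms are closed under inverses and products.

(S2) Choose $n\ge\max\{j,1\}$ with $s\in F_n$. Let $\sigma$ be an admissible term of level $n+7$. By \eqref{deep}, $\sigma^{(n)}$ has value $e$. Multiplying repeatedly by empty terms, we turn $\sigma$ into an admissible term of level $j+1$ without changing the value of $\sigma$ or of $\sigma^{(n)}$. Applying the rule $(s,j+1,j)$ of stage $n$ then gives an admissible term. Thus $sL_{n+7}s^{-1}\subseteq L_j$.

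(S3) and (S4) Let $(s,i,j)$ be a guarded rule of stage $n$. Call admissible terms $\sigma$ and $\tau$ of level $i+1$ equivalent if $\sigma^{(n)}$ and $\tau^{(n)}$ agree on $B_n$. Since $B_n$ is finite, Lemma \ref{finite} shows that there are finitely many classes. If $\sigma$ and $\tau$ are equivalent, then $\sigma^{-1}\tau$ is an admissible term of level $i$, and $(\sigma^{-1}\tau)^{(n)}$ fixes $B_n$ pointwise. So the rule applied to $\sigma^{-1}\tau$ gives an admissible term. If $D$ is the set of values of representatives of the classes, then
\[
sL_{i+1}s^{-1}\subseteq(sDs^{-1})L_j.
\]
The rules (R2) now give (S3), and the rules $(a_k,k+1,k+6)$ give (S4).

(S5) Choose $n$ with $k_n=k$ and $F\subseteq F_n$, and put $t=t_n$. Use the axioms (A2) and (A3) and the rule (R3), which is not guarded.

(S6) Since $B_0=\emptyset$, the rule $(a_0,1,6)$ may be applied to every admissible term of level $1$. The second assertion follows from (A4), for any $n$ with $F\subseteq F_n$.

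(S7) Let $k\ge1$ and $I=\{t_n:k_n=k\}$. This is an infinite subset of $\Gamma\cap L_k$. Suppose that $n<n'$, $k_n=k_{n'}=k$, and $t_n^{-1}t_{n'}$ is the value of an admissible term $\tau$ of level $k+1$. Let $\sigma$ be the product of the axioms $t_n^{-1}$ and $t_{n'}$. It is an admissible term of level $k-1$ with the same value, and $\sigma^{(n)}$ has the value $t_n^{-1}a_k$. Comparing last coordinates in Corollary \ref{welldefined}, we obtain
\[
a_kw_n=\tau^{(n)}w_n.
\]
As $w_n\ge0$, the left side differs from $w_n$ at the node $p_k(w_n)$. By Lemma \ref{local}, the right side differs from $w_n$ only at nodes $\le p_{k+1}(w_n)<p_k(w_n)$. This is a contradiction. Since $L_{k+1}$ is symmetric, (S7) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be the Polish group associated with the shrinking system of Proposition \ref{exists}. By Lemma \ref{weil}, it is Weil complete and not locally compact. Theorem \ref{reduction} provides the set $K$.
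\end{proof}

A Weil complete metric group has no small subgroups (is NSS) exactly when it is TAP \cite[Corollary 4.6]{DSS}. We have not determined whether our group has these properties.

\begin{question}
Is every compact subset of a non-locally compact NSS Polish group Haar null?
\end{question}

\begin{question}
Can the group in Theorem \ref{main} be chosen to be connected?
\end{question}

\end{document}
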